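\documentclass[a4paper,11pt]{amsart}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amssymb, amsmath, amsthm, bbm}
\usepackage[margin=25mm]{geometry}

\def \k{\mathbbm{k}}
\def \Z{\mathbb{Z}}
\def \N{\mathbb{N}}
\def \P{\mathcal{P}}
\def \id{\operatorname{id}}
\def \GKdim{\operatorname{GKdim}}
\newcommand{\YD}{{_{\k G}^{\k G}\mathcal{YD}^{\Phi}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Growth of nondiagonal pre-Nichols algebras]{A short proof that nondiagonal pre-Nichols algebras have infinite GK-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with a $3$-cocycle $\Phi$. Yang showed that all pre-Nichols algebras of a nondiagonal object of $\YD$ have infinite Gelfand-Kirillov dimension. We give a short proof that uses no classification theorem and no reflection theory. It rests on a commutation rule for double braidings and on one coefficient in a quantum shuffle algebra. It also gives a uniform estimate: the part of degree at most $4m^2$ of such an algebra has dimension at least $2^m$. Combined with the known diagonal case, this recovers the classification of finite GK-dimensional Nichols algebras in $\YD$.
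\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the growth of the braided Hopf algebras that underlie pointed coquasi-Hopf algebras over finite abelian groups. The ground field $\k$ is algebraically closed of characteristic zero, $G$ is a finite abelian group, and $\Phi$ is a normalized $3$-cocycle on $G$.

For ordinary braidings of diagonal type, Heckenberger introduced root systems and classified the finite ones \cite{H0,H4}. Finiteness of the root system is equivalent to finiteness of the Gelfand-Kirillov dimension (GKdim) of the Nichols algebra. Andruskiewitsch, Angiono and Heckenberger proved this in rank two and in affine Cartan type \cite{AAH}, and Angiono and Garc\'ia Iglesias proved it in general \cite{AI}.

The twisted Yetter-Drinfeld category $\YD$ may also contain nondiagonal objects. Their Nichols algebras are infinite-dimensional by work of Huang, Yang and Zhang \cite{HYZ} and of Huang, Liu, Yang and Ye \cite{HLYY3}. Li and Liu revisited the hardest case by means of gauge equivalence \cite{LL1} and of reflections \cite{LL2,LL3}. The stronger assertion that the GKdim is infinite is due to Yang \cite{Y}. That proof normalizes $\Phi$ after changing the group, computes in explicit bases, and checks a series of Dynkin diagrams against the list in \cite{H4}, concluding each time by \cite{AI}.

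We give a direct proof of Yang's results. The first one concerns simple objects.

\begin{theorem}[Theorem \ref{t:simple}]\label{t1}
Let $V\in\YD$ be simple of degree $g$ with $\dim V\geq2$, and let $q$ be the scalar by which $g$ acts on $V$. Then $\GKdim B(V)<\infty$ exactly when $q=\pm1$, or $q$ has order $3$ and $\dim V=2$.
\end{theorem}

The main theorem is \cite[Theorem 1.2]{Y}, with an explicit bound added.

\begin{theorem}[Theorem \ref{t:main}]\label{t2}
Let $\P=\bigoplus_{i\geq0}\P_i$ be a pre-Nichols algebra of a nondiagonal object of $\YD$. Then $\sum_{i\leq4m^2}\dim\P_i\geq2^m$ for all $m\in\N$, and $\GKdim\P=\infty$.
\end{theorem}

\begin{theorem}[Theorem \ref{t:class}]\label{t3}
For a finite-dimensional $V\in\YD$, one has $\GKdim B(V)<\infty$ exactly when $V$ is of diagonal type with finite root system.
\end{theorem}

The proof of Theorem \ref{t2} has two parts. First, a nondiagonal object has three simple subobjects whose double braidings commute only up to a scalar $\zeta\neq1$. This alone forces a braided commutator of length at most three to contain a simple object outside the list of Theorem \ref{t1}. Second, for each simple object outside that list we exhibit many independent elements of its Nichols algebra, by following the coefficient of the word $a(ab)^k$ in a quantum shuffle algebra. The only results on Nichols algebras that we quote for this are their descriptions by symmetrizers and by shuffles. The theorem of \cite{AI} is used solely for the diagonal half of Theorem \ref{t3}, which for $\Phi=1$ is a case of that theorem.

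Several ingredients have precedents. Proposition \ref{p:bracket} is a small instance of the subquotient constructions of \cite{GH}, \cite[Section 3]{AAH} and \cite[Section 3]{Y}. The idea of passing to triple commutators is taken from \cite[Lemma 6.5]{Y}, where an eigenvalue $\sqrt{-1}$ is found by explicit calculation. Bounding growth by square-free ordered monomials goes back to Rosso \cite{R}, see also \cite[Section 2.2]{AAH}. In affine type the elements $E_k$ of Section 4 are, up to normalization, root vectors whose full shuffle expansions were found by Terwilliger \cite{T}. The scalars $\lambda_k$ occur, up to a factor, as the numbers $d_k$ (for $n=1$) in \cite[Section 4.1]{AAH}. The infinite GKdim in Proposition \ref{p:scalar} also follows from \cite{AAH}; our proof of it is independent of that paper.

Section 2 collects the basic formulas, and Section 3 compares the growth of a Nichols algebra with that of a braided commutator. Section 4 contains the shuffle calculation and the proof of Theorem \ref{t1}. Nondiagonal objects are treated in Section 5, and Theorems \ref{t2} and \ref{t3} are deduced in Section 6.

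\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $(k)_p=1+p+\cdots+p^{k-1}$.

\subsection{Twisted Yetter-Drinfeld modules}
We use the conventions of \cite{Y}. The cocycle identity is
\begin{equation}\label{e:cocycle}
\Phi(ef,g,h)\Phi(e,f,gh)=\Phi(e,f,g)\Phi(e,fg,h)\Phi(f,g,h),
\end{equation}
and $\Phi_g(e,f)=\Phi(g,e,f)\Phi(e,f,g)/\Phi(e,g,f)$ is a $2$-cocycle for each $g\in G$. An object of $\YD$ is a direct sum of homogeneous objects. A homogeneous object $X$ of degree $g$ is a vector space with operators $\rho_X(e)$, $e\in G$, such that $\rho_X(1)=\id$ and
\begin{equation}\label{e:action}
\rho_X(e)\rho_X(f)=\Phi_g(e,f)\rho_X(ef).
\end{equation}
If $Y$ has degree $h$, then $X\otimes Y$ has degree $gh$, and the action and the braiding are
\begin{equation}\label{e:tensor}
\rho_{X\otimes Y}(e)=\Phi_e(g,h)\,\rho_X(e)\otimes\rho_Y(e),\qquad c_{X,Y}(x\otimes y)=\rho_Y(g)y\otimes x.
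\end{equation}
On factors of degrees $e,f,g$ the associator is multiplication by $\Phi(e,f,g)^{-1}$. Each $\rho_X(e)$ is diagonalizable, since one of its powers is a nonzero scalar. Every nonzero object contains a simple subobject, and simple objects are homogeneous and finite-dimensional.

An object is \emph{of diagonal type} if it has a homogeneous basis $(x_i)$ with $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$ for some $q_{ij}\in\k^*$. Otherwise it is \emph{nondiagonal}.

\subsection{$3$-cocycles}
We need only one invariant of $\Phi$, namely
\[
\psi(g,e,f)=\frac{\Phi_g(e,f)}{\Phi_g(f,e)}=\frac{\Phi(g,e,f)\Phi(e,f,g)\Phi(f,g,e)}{\Phi(e,g,f)\Phi(g,f,e)\Phi(f,e,g)}.
\]
The last expression shows that $\psi$ is alternating. The commutator of a $2$-cocycle on an abelian group is a bicharacter, so $\psi$ is multiplicative in its last two arguments, and hence in all three. For $X$ of degree $g$, \eqref{e:action} gives
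\begin{equation}\label{e:comm}
\rho_X(e)\rho_X(f)=\psi(g,e,f)\rho_X(f)\rho_X(e).
\end{equation}
The next facts are familiar from \cite{HYZ,HLYY3}.

\begin{lemma}\label{l:psi}
\begin{itemize}
\item[(1)] If $X$ is simple of degree $g$, then the order of $\psi(g,e,f)$ divides $\dim X$ for all $e,f\in G$.
\item[(2)] A nondiagonal object $V$ has a subobject $V_1\oplus V_2\oplus V_3$, where the $V_i$ are simple of degrees $g_i$ and $\psi(g_1,g_2,g_3)\neq1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), take determinants in \eqref{e:comm}. For (2), let $S$ be the set of degrees occurring in $V$. If $\psi=1$ on $S^3$, then the operators $\rho(e)$, $e\in S$, commute on each homogeneous component of $V$, and a common eigenbasis shows that $V$ is of diagonal type. So $\psi(g_1,g_2,g_3)\neq1$ for some $g_i\in S$, which are distinct because $\psi$ is alternating. Choose a simple subobject in each of these degrees.
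\end{proof}

\subsection{Twists and double braidings}
For $X,Y$ of degrees $g,h$, define the \emph{twist} and the \emph{double braiding} by
\[
\theta_X=\rho_X(g),\qquad M_{X,Y}=c_{Y,X}c_{X,Y}=\rho_X(h)\otimes\rho_Y(g).
\]
Both are diagonalizable. Both are morphisms, the first because $\psi(g,g,e)=1$, so their eigenspaces are subobjects. The following are the usual identities of a ribbon category; we check them in our conventions.

\begin{lemma}\label{l:twist}
Let $X,Y,Z$ be homogeneous of degrees $g,h,e$.
\begin{itemize}
\item[(1)] If $X$ is simple, then $\theta_X$ is multiplication by a root of unity.
\item[(2)] $\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)M_{X,Y}$, and the two factors commute.
\item[(3)] $M_{X\otimes Y,Z}=\big(\rho_X(e)\otimes\id\otimes\rho_Z(g)\big)\big(\id\otimes\rho_Y(e)\otimes\rho_Z(h)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The twist is a scalar by Schur's lemma. Put $F(s)=\prod_{t\in\langle g\rangle}\Phi(s,t,g)$ for $s\in\langle g\rangle$. Multiplying the identities \eqref{e:cocycle} at $(s,s',t,g)$ over all $t\in\langle g\rangle$ gives $F(ss')=F(s)F(s')$, so $F(g)$ is a root of unity. Since $\Phi_g(g,t)=\Phi(g,t,g)$, \eqref{e:action} yields $\theta_X^{|g|}=F(g)\id$.

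(2) The identity \eqref{e:cocycle} at $(g,h,g,h)$ says that $\Phi_{gh}(g,h)=\Phi_g(g,h)\Phi_h(g,h)$. Hence $\theta_{X\otimes Y}=\rho_X(g)\rho_X(h)\otimes\rho_Y(g)\rho_Y(h)$ by \eqref{e:action} and \eqref{e:tensor}. Now use that $\theta_X$ and $\theta_Y$ commute with the actions.

(3) In $\rho_{X\otimes Y}(e)\otimes\rho_Z(gh)$, the scalar $\Phi_e(g,h)$ from \eqref{e:tensor} cancels the scalar $\Phi_e(g,h)^{-1}$ from \eqref{e:action}.
\end{proof}

\subsection{Nichols algebras and GK-dimension}
Let $T(V)$ be the tensor algebra of $V$ in $\YD$, with $V$ primitive. A \emph{pre-Nichols algebra} of $V$ is a quotient of $T(V)$ by a graded Hopf ideal lying in degrees $\geq2$. The largest such ideal $I(V)$ defines the \emph{Nichols algebra} $B(V)$. In degree $d$, $I(V)$ is the kernel of the quantum symmetrizer, that is, of the sum of the positive braid lifts of all permutations of $d$ letters; see \cite{S} or \cite[Section 2.2]{Li}. Consequently $B(U)\subset B(V)$ for each subobject $U\subset V$. Also, assigning integer degrees to the summands of a direct sum decomposition of $V$ makes $B(V)$ a $\Z$-graded Hopf algebra.

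We bracket $V^{\otimes d}$ from the left. Let $x,y$ be adjacent tensor factors of degrees $g,h$, preceded by a tensor $u$ of degree $e$. The braid generator exchanging them acts by
\begin{equation}\label{e:braid}
u\otimes x\otimes y\otimes v\ \longmapsto\ \frac{\Phi(e,h,g)}{\Phi(e,g,h)}\;u\otimes\rho(g)y\otimes x\otimes v.
\end{equation}

For finite-dimensional $V$ and a pre-Nichols algebra $\P$ of $V$, put
\[
\gamma_V(d)=\sum_{i\leq d}\dim B(V)_i,\qquad \GKdim\P=\limsup_{d\to\infty}\ \log_d\Big(\sum_{i\leq d}\dim\P_i\Big).
\]
For infinite-dimensional $V$, the GKdim is the supremum over finitely generated subalgebras. We use the notation $B(U)$ and $\gamma_U$ for ordinary braided vector spaces $U$ as well. Note that a bound $\gamma_V(Cm^2)\geq2^m$ for all $m$, with $C$ fixed, implies $\GKdim B(V)=\infty$.

\section{Homogeneous subalgebras}

For finite-dimensional homogeneous objects $X$ and $Y$, let $[X,Y]\subset X\otimes Y$ be the sum of the eigenspaces of $M_{X,Y}$ with eigenvalue different from $1$.

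\begin{proposition}\label{p:bracket}
For every finite-dimensional $U\in\YD$ and every $d\in\N$,
\[
\gamma_{[X,Y]\oplus U}(d)\leq\gamma_{X\oplus Y\oplus U}(2d).
\]
\end{proposition}
\begin{proof}
Put $B=B(X\oplus Y\oplus U)$ and $W=[X,Y]\oplus U$, and let $\mu$ be the product of $B$. Let $\pi:T(W)\to B$ be the algebra morphism which is the inclusion on $U$ and equals $\mu(\id-c_{X,Y})$ on $[X,Y]$. Since $(\id+c)(\id-c)=\id-c^2$, we have
\begin{equation}\label{e:copr}
\Delta\pi(t)=\pi(t)\otimes1+1\otimes\pi(t)+(\id-M_{X,Y})t,\qquad t\in[X,Y].
\end{equation}
Thus $\pi$ is injective on $[X,Y]$, and so on $W$. Moreover $\pi$ is a graded map if $X,Y,U\subset B$ are given the degrees $1,0,1$. Hence $\ker\pi$ is a graded ideal lying in degrees $\geq2$.

Now write $B=\bigoplus_{i\in\Z}B^{(i)}$ for the grading in which $X,Y,U$ have degrees $1,-1,0$. The image of $\pi$ lies in $B^{(0)}$. Inside the braided tensor product algebra $B\otimes B$, the subspace $J=\bigoplus_{i>0}B^{(i)}\otimes B^{(-i)}$ is an ideal of the subalgebra $(B^{(0)}\otimes B^{(0)})\oplus J$. The last term of \eqref{e:copr} belongs to $X\otimes Y\subset J$. Therefore the algebra morphisms $\Delta\pi$ and $(\pi\otimes\pi)\Delta$ take values in this subalgebra and agree modulo $J$ on $W$, hence on all of $T(W)$. For $t\in\ker\pi$ we get $(\pi\otimes\pi)\Delta(t)\in J\cap(B^{(0)}\otimes B^{(0)})=0$.

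So $\ker\pi$ is a graded biideal of the connected Hopf algebra $T(W)$. It is then a Hopf ideal, and $\ker\pi\subset I(W)$. As $\pi$ maps tensors of length at most $d$ to elements of length at most $2d$, the inequality follows.
\end{proof}

\section{Nichols algebras of diagonal type}

Let $U$ be an ordinary braided vector space of diagonal type with basis $x_1,x_2$ and matrix $(q_{ij})$. By \cite{R}, $B(U)$ is isomorphic, as a graded algebra, to the subalgebra generated by $x_1,x_2$ in the \emph{quantum shuffle algebra}. This associative algebra has the words in $x_1,x_2$ as a basis. The product $u*v$ of two words is the weighted sum of all their shuffles. The weight of a shuffle has one factor $q_{ij}$ for each pair consisting of a letter $x_i$ of $u$ and a letter $x_j$ of $v$ placed to the left of it.

\begin{proposition}\label{p:shuffle}
Put $r=q_{12}q_{21}$, $p=q_{11}q_{22}r$ and
\[
\lambda_k=(k+1)_p\,(1-q_{11}^2rp^k)+q_{11}p^k(1-r).
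\]
If $r\neq1$ and $\lambda_k\neq0$ for all $k\geq0$, then $\gamma_U(m^2)\geq2^m$ for all $m\in\N$.
\end{proposition}
\begin{proof}
Write $a=x_1$ and $b=x_2$, and denote concatenation by juxtaposition. The word $z=ab$ lies in $B(U)$, because $a*b-q_{12}\,b*a=(1-r)z$. Define words $w_k=az^k$ and elements $E_k\in B(U)$ by
\[
E_0=a,\qquad E_{k+1}=E_k*z-q_{11}q_{12}p^k\,z*E_k.
\]
Every word in $E_k$ has $k+1$ letters $a$ and $k$ letters $b$. The \emph{height} of a word is the number of its letters $a$ minus the number of its letters $b$. Call a word \emph{positive} if all its nonempty prefixes have height at least $1$.

\smallskip
{\bf Step 1.} \emph{Only positive words occur in $E_k$.}

Let $u$ be a positive word occurring in $E_k$. Every shuffle of $u$ and $z$ is positive, except for the one that puts all of $z$ before $u$. That shuffle has weight $q_{11}q_{12}p^k$ in $u*z$ and weight $1$ in $z*u$, so it cancels in $E_{k+1}$. The claim follows by induction.

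\smallskip
{\bf Step 2.} \emph{The coefficient of $w_k$ in $E_k$ is $\lambda_0\cdots\lambda_{k-1}$, and so is nonzero.}

Suppose that $w_{k+1}$ is a shuffle of a positive word $u$ with $z$, and that the letters of $z$ occupy the positions $i<j$. Then $j$ is odd and $j\geq3$. There is no odd $t\geq3$ with $i\leq t<j$. Indeed, the prefix of $w_{k+1}$ of length $t$ has height $1$, so deleting its $i$-th letter would leave a nonempty prefix of $u$ of height $0$. Hence either $i=j-1$ or $(i,j)=(1,3)$, and in both cases $u=w_k$.

If $i=j-1$, then $z$ is inserted between $az^s$ and $z^{k-s}$ for some $0\leq s\leq k$. This shuffle has weight $p^{k-s}$ in $w_k*z$ and weight $q_{11}q_{21}p^s$ in $z*w_k$. For $(i,j)=(1,3)$ the two weights are $q_{11}p^k$ and $q_{21}$. So the coefficient of $w_{k+1}$ in $E_{k+1}$ is that of $w_k$ in $E_k$ multiplied by
\[
(k+1)_p+q_{11}p^k-q_{11}q_{12}p^k\big(q_{11}q_{21}(k+1)_p+q_{21}\big)=\lambda_k.
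\]

{\bf Step 3.} \emph{The elements $E_S=E_{k_1}*\cdots*E_{k_l}$, indexed by the finite sets $S=\{k_1>\cdots>k_l\}$ of nonnegative integers, are linearly independent.}

Put $w_S=w_{k_1}\cdots w_{k_l}$, and order the sets $S$ by $\sum_{k\in S}2^k$. It suffices to show that the coefficient of $w_S$ in $E_{S'}$ is zero for $S'<S$ and nonzero for $S'=S$. We use induction on $|S|$; the case $S=\emptyset$ is clear.

Let $S'\leq S$ and $k=\max S$, so that all elements of $S'$ are at most $k$. Suppose that $w_S$ is a shuffle of words $u_j$ occurring in $E_j$, for $j\in S'$. The prefix $w_k$ of $w_S$ has height $1$. By Step 1, each $u_j$ that supplies a letter to this prefix contributes at least $1$ to its height. Thus $w_k$ is a prefix of a single $u_j$. Comparing lengths gives $j=k$ and $u_k=w_k$. Consequently the coefficient vanishes if $k\notin S'$. If $k\in S'$, it is $\lambda_0\cdots\lambda_{k-1}$ times the coefficient of $w_{S\setminus\{k\}}$ in $E_{S'\setminus\{k\}}$, and the induction hypothesis applies.

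\smallskip
Finally, the $2^m$ elements $E_S$ with $S\subset\{0,\ldots,m-1\}$ have degree at most $1+3+\cdots+(2m-1)=m^2$.
\end{proof}

\begin{proposition}\label{p:scalar}
Let $X\in\YD$ be simple, with twist $q$ of order $N$, and let $m\in\N$.
\begin{itemize}
\item[(1)] If $\dim X\geq2$ and $N\geq4$, then $\gamma_X(m^2)\geq2^m$.
\item[(2)] If $\dim X\geq3$ and $N\geq3$, then $\gamma_X(2m^2)\geq2^m$.
\end{itemize}
\end{proposition}
\begin{proof}
The fraction in \eqref{e:braid} is $1$ when $g=h$. So $X$ has the same symmetrizers as the ordinary braided vector space with braiding $x\otimes y\mapsto q\,y\otimes x$, and we may replace $X$ by that space. We regard it as a Yetter-Drinfeld module over the cyclic group of order $N$ with trivial cocycle; then all its subspaces are subobjects.

(1) Apply Proposition \ref{p:shuffle} to a two-dimensional subspace. Here $r=q^2\neq1$, $p=q^4$ and
\[
\lambda_{j-1}=(j)_{q^4}(1-q^{4j})+q^{4j-3}(1-q^2),\qquad j\geq1.
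\]
For $N=4$ this equals $2q\neq0$. For $N\geq5$, embed $\mathbb{Q}(q)$ in $\mathbb{C}$ so that $q=e^{\sqrt{-1}\varphi}$ with $\varphi=2\pi/N$. Then
\begin{align*}
(1-q^4)q^{-4j}\lambda_{j-1}&=(q^{2j}-q^{-2j})^2+(q-q^{-1})(q^2-q^{-2})\\
&=-4\big(\sin^2(2j\varphi)+\sin\varphi\,\sin2\varphi\big).
\end{align*}
This is negative because $0<2\varphi<\pi$. So no $\lambda_k$ vanishes.

(2) By (1) we may assume $N=3$. Choose independent lines $L_1,L_2,L_3\subset X$. Since $M_{L_2,L_3}=q^2\neq1$, the space $U=L_1\oplus[L_2,L_3]$ is two-dimensional, with $q_{11}=q$, $q_{12}=q_{21}=q^2$ and $q_{22}=q^4$. Thus $r=q$, $p=1$ and $\lambda_k=q(1-q)\neq0$. Propositions \ref{p:bracket} and \ref{p:shuffle} give $\gamma_X(2m^2)\geq\gamma_U(m^2)\geq2^m$.
\end{proof}

\begin{theorem}\label{t:simple}
Let $V\in\YD$ be simple with $\dim V\geq2$ and twist $q$. Then $\GKdim B(V)<\infty$ exactly when $q=\pm1$, or $q$ has order $3$ and $\dim V=2$.
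\end{theorem}
\begin{proof}
All other cases are excluded by Lemma \ref{l:twist}(1) and Proposition \ref{p:scalar}. For $q=1$ and $q=-1$, $B(V)$ has the Hilbert series of the symmetric and of the exterior algebra, respectively. In the remaining case the braiding is of Cartan type $A_2$ at a cube root of unity, and $B(V)$ is finite-dimensional; see \cite[Proposition 3.18]{HYZ}.
\end{proof}

The converse implication just quoted plays no role in what follows.

\section{Nondiagonal objects}

In this section $V_1,V_2,V_3$ are simple objects of degrees $g_1,g_2,g_3$ such that $\zeta=\psi(g_1,g_2,g_3)$ has order $n\geq2$. We abbreviate $\rho_i=\rho_{V_i}$ and $Z=[V_1,V_2]$.

\begin{proposition}\label{p:triple}
\begin{itemize}
\item[(1)] If $n\geq3$, then $Z$ has a simple subobject of dimension at least $3$ whose twist has order at least $3$.
\item[(2)] If $n=2$, then one of the objects
\begin{equation}\label{e:list}
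V_1,\quad V_2,\quad V_3,\quad Z,\quad [V_1,V_3],\quad [V_2,V_3],\quad [Z,V_3]
\end{equation}
has a simple subobject of dimension at least $2$ whose twist has order at least $4$.
\end{itemize}
\end{proposition}
\begin{proof}
The degree $g$ of each object in \eqref{e:list} is the product of a nonempty subset of $\{g_1,g_2,g_3\}$. Since $\psi$ is alternating and multiplicative, $\psi(g,g_i,g_j)=\zeta$ for suitable $i,j$. By Lemma \ref{l:psi}(1), every simple subobject of these objects has dimension at least $n$. So only the twists need attention.

By \eqref{e:comm}, the linear map $\rho_1(g_3)\otimes\id$ conjugates $M_{V_1,V_2}=\rho_1(g_2)\otimes\rho_2(g_1)$ into $\zeta M_{V_1,V_2}$. Hence the set of eigenvalues of $M_{V_1,V_2}$ is stable under multiplication by $\zeta$. In particular $Z\neq0$.

(1) There is an eigenvalue $\nu$ of $M_{V_1,V_2}$ such that neither $\nu$ nor $\zeta\nu$ is $1$: take $\nu=\zeta$ if $1$ is an eigenvalue, and any eigenvalue otherwise. The eigenspaces for $\nu$ and $\zeta\nu$ are subobjects of $Z$. By Lemma \ref{l:twist}(2) their twists are scalars with ratio $\zeta\neq\pm1$. One of these twists is therefore different from $\pm1$, and any simple subobject of that eigenspace will do.

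(2) Suppose not. Then all eigenvalues of the twists have order at most $3$, so $\theta^6=\id$ on each object in \eqref{e:list}. Observe that if $\theta^6=\id$ on $X$, $Y$ and $[X,Y]$, then $M_{X,Y}^6=\id$. Indeed, this holds on $[X,Y]$ by Lemma \ref{l:twist}(2), and $M_{X,Y}$ is the identity on a complement. Hence
\[
M_{V_1,V_3}^6=\id,\qquad M_{V_2,V_3}^6=\id,\qquad M_{Z,V_3}^6=\id.
\]
Consider the following operators on $V_1\otimes V_2\otimes V_3$:
\[
A=\rho_1(g_3)\otimes\id\otimes\rho_3(g_1),\qquad A'=\id\otimes\rho_2(g_3)\otimes\rho_3(g_2).
\]
The first two equalities say that $A^6=A'^6=\id$. Since $\psi(g_3,g_1,g_2)=-1$, the operators $A$ and $A'$ anticommute by \eqref{e:comm}. Therefore $(AA')^6=-A^6A'^6=-\id$. But by Lemma \ref{l:twist}(3), $M_{Z,V_3}$ is the restriction of $AA'$ to the nonzero space $Z\otimes V_3$. This contradicts the third equality.
\end{proof}

\section{Classification}

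\begin{theorem}\label{t:main}
Let $\P$ be a pre-Nichols algebra of a nondiagonal object $V\in\YD$. Then $\sum_{i\leq4m^2}\dim\P_i\geq2^m$ for all $m\in\N$, and $\GKdim\P=\infty$.
\end{theorem}
\begin{proof}
Choose $V'=V_1\oplus V_2\oplus V_3\subset V$ by Lemma \ref{l:psi}(2). The finitely generated subalgebra of $\P$ generated by $V'$ maps onto $B(V')\subset B(V)$, preserving degrees. So it suffices to prove $\gamma_{V'}(4m^2)\geq2^m$.

Let $X$ be the simple object provided by Proposition \ref{p:triple}. If $n\geq3$, then $X\subset[V_1,V_2]$, and Propositions \ref{p:scalar}(2) and \ref{p:bracket} give
\[
2^m\leq\gamma_X(2m^2)\leq\gamma_{V'}(4m^2).
\]
If $n=2$, then $X$ lies in one of the objects \eqref{e:list}, each of which involves at most two brackets. Proposition \ref{p:scalar}(1) and at most two applications of Proposition \ref{p:bracket} give
\[
2^m\leq\gamma_X(m^2)\leq\gamma_{V'}(4m^2).\qedhere
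\]
\end{proof}

To obtain the classification, it remains to remove the associator in the diagonal case. This is done in \cite{HLYY2} by enlarging $G$; here is a direct argument.

\begin{lemma}\label{l:diag}
Let $V\in\YD$ be finite-dimensional of diagonal type, with basis $(x_i)$ and matrix $(q_{ij})$. Let $U$ be the ordinary braided vector space with the same basis and matrix. After each monomial in the $x_i$ is multiplied by a suitable nonzero scalar, the braid group acts on $V^{\otimes d}$ by the same matrices as on $U^{\otimes d}$.
\end{lemma}
\begin{proof}
On $V^{\otimes d}$ and on $U^{\otimes d}$, the $s$-th braid generator exchanges the letters in positions $s$ and $s+1$ of a monomial and multiplies it by a scalar. Let $\tau_s$ make the same exchange and multiply by the quotient of these two scalars, which is the fraction in \eqref{e:braid}. The $\tau_s$ satisfy the braid relations because both given actions do. Moreover $\tau_s^2=\id$, and $\tau_s$ fixes every monomial with equal letters in positions $s$ and $s+1$. So the $\tau_s$ define an action of the symmetric group, under which a monomial with nondecreasing indices is fixed by every permutation preserving its sequence of indices. The orbits of these monomials form a basis of rescaled monomials that is permuted by the $\tau_s$. This basis has the required property.
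\end{proof}

\begin{theorem}\label{t:class}
For a finite-dimensional $V\in\YD$, one has $\GKdim B(V)<\infty$ exactly when $V$ is of diagonal type with finite root system.
\end{theorem}
\begin{proof}
By Theorem \ref{t:main} we may assume that $V$ is of diagonal type. Take $U$ as in Lemma \ref{l:diag}. The ideals $I(V)$ and $I(U)$ differ by a rescaling of monomials, so $\gamma_V=\gamma_U$. The root system consists of the degrees of the PBW generators and their negatives \cite{H0}. These degrees are determined by the matrix $(q_{ij})$ and by the set of words that are not combinations of lexicographically larger words of the same degree modulo the ideal \cite{Kh}. Rescaling does not change that set, so $V$ and $U$ have the same root system. Finally, by \cite[Theorem 1.2]{AI}, the Nichols algebra of a finite-dimensional ordinary braided vector space of diagonal type has finite GKdim if and only if its root system is finite.
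\end{proof}

The classification of coradically graded pointed coquasi-Hopf algebras in \cite[Corollary 8.5]{Y} follows from Theorem \ref{t:class} by bosonization, exactly as explained there.

\end{document}
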